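\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dis}[1]{\mathrm{Dis}(#1)}
\newcommand{\lmlt}[1]{\mathrm{LMlt}(#1)}
\newcommand{\orb}[1]{\mathrm{Orb}(#1)}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The structure of semimedial left quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representation of medial quandles by affine meshes is extended to all left quasigroups satisfying the two semimedial laws. Idempotence is not needed, and abelian groups are replaced by commutative Moufang loops. We solve the isomorphism problem for the resulting meshes, and we show that a quandle has such a representation over commutative loops if and only if it is right distributive.
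\end{abstract}

\maketitle

\section{Introduction}

A binary algebra $(Q,\cdot)$ is a \emph{left quasigroup} if all left translations $L_a:x\mapsto ax$ are bijective. We consider the following identities:
\begin{itemize}
\item $(xy)(zw)=(xz)(yw)$ (the \emph{medial} law),
\item $(xx)(yz)=(xy)(xz)$ (the \emph{left semimedial} law),
\item $(yz)(xx)=(yx)(zx)$ (the \emph{right semimedial} law).
\end{itemize}
The last two are instances of the first, and an algebra satisfying both of them is called \emph{semimedial}. Under idempotence, $xx=x$, they become the two distributive laws. So \emph{quandles} are exactly the idempotent left semimedial left quasigroups. A quandle is semimedial if and only if it is right distributive, and we then call it a \emph{distributive quandle}.

Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio \cite[Theorem 3.14]{JPSZ} proved that medial quandles are exactly the sums of indecomposable affine meshes. This means that the orbits are abelian groups $A_i$, and the product of $a\in A_i$ and $b\in A_j$ is $c_{i,j}+\varphi_{i,j}(a)+(1-\varphi_{j,j})(b)$, for suitably related homomorphisms $\varphi_{i,j}$ and constants $c_{i,j}$. They expressed the hope that the method would extend beyond medial quandles.

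We remove idempotence from their theorem and, at the same time, weaken mediality to semimediality. According to Theorem \ref{thm:main}, \emph{semimedial left quasigroups are exactly the sums of indecomposable Moufang meshes}. The orbits are now commutative Moufang loops, and the product is
$$a*b=c_{i,j}+\bigl(\varphi_{i,j}(a)+\psi_j(b)\bigr).$$
The loops are groups precisely in the medial case. No finiteness assumption is made.

The result cannot be pushed further by allowing more general commutative loops. Theorem \ref{thm:range} shows that a quandle whose translations are affine in this sense, over arbitrary commutative loops, has to be distributive. On the other hand, left division can be weakened to left cancellation, at the price of passing to subalgebras (Theorem \ref{thm:cancel}).

Several special cases of Theorem \ref{thm:main} were known. For quasigroups there is a single orbit, and we recover Kepka's representation of semimedial (or \emph{weakly abelian}) quasigroups \cite{Kep}. That result includes the Toyoda--Murdoch--Bruck theorem on medial quasigroups and the Belousov--Soublin theorem on distributive quasigroups; see the survey \cite{Sta}. Our proof does not depend on any of them. The closest earlier extension of \cite{JPSZ} is due to Bonatto \cite{Bon}. He described the medial left quasigroups in which $x\mapsto xx$ is bijective, by reducing them to medial quandles with an automorphism. (In \cite{Bon}, ``semimedial'' refers to the left law alone.) Traldi \cite{Tra} recast the structure of medial quandles in terms of modules. Arbitrary racks and quandles can be encoded by permutation groups \cite{VY}, but this encoding gives no affine structure on the orbits. We have not found in the literature a mesh representation of distributive quandles, or of medial left quasigroups in general.

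The main difficulty is that the displacement group is no longer abelian, and there is no right division either. Hence the addition on an orbit can be taken neither from the displacement group, as in \cite{JPSZ}, nor from a loop isotope, as in \cite{Kep}. We obtain it from Theorem \ref{thm:key}, which says that two elements in the same orbit of the derived subgroup of the displacement group commute. For distributive algebras, this phenomenon is a part of the symmetry-by-mediality theorem of Je\v zek and Kepka \cite{JK}, see also \cite{Sta08}. Their theorem suggested our approach; the proof given here does not assume idempotence or distributivity.

\subsection*{Contents}
Section \ref{sec:dis} studies the displacement group and ends with Theorem \ref{thm:key}. In Section \ref{sec:dec} we construct the \emph{orbit loops}, define Moufang meshes and prove the representation theorem. Section \ref{sec:iso} decides when two meshes have isomorphic sums. Section \ref{sec:range} determines the \emph{exact range} of the representation. In Section \ref{sec:fin} we split finite semimedial left quasigroups into a \emph{latin} and a \emph{reductive} factor, and Section \ref{sec:cancel} treats left cancellative algebras.

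\subsection*{Notation and basic terminology}
All algebras are non-empty, and mappings are composed from right to left. Right translations are $R_a:x\mapsto xa$. A left quasigroup is a \emph{quasigroup}, or \emph{latin}, if they are all bijective. The group generated by the left translations is $\lmlt Q$.

Loops are written additively, with translations $T_x:y\mapsto x+y$. A \emph{commutative Moufang loop} is a commutative loop satisfying $(x+y)+(x+z)=(x+x)+(y+z)$. We use the following standard facts about such a loop $A$, see \cite{Bru}. Any two elements generate a group. The elements that associate with all pairs form a normal subloop $Z(A)$, the \emph{centre}, which contains $3x$ for every $x$. A product of translations that fixes $0$ is an automorphism.

We write $x\equiv y$ if $x-y\in Z(A)$. Central summands can be moved freely across brackets, so
\begin{equation}\label{eq:mouf}
(x+v)+(y+w)=(x+y)+(v+w)\qquad\text{whenever }x\equiv y.
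\end{equation}

\begin{lemma}\label{lem:loop}
Let $B$ be the subloop generated by a subset $S$ of a commutative Moufang loop $A$.
\begin{enumerate}
\item The group $\langle T_s:s\in S\rangle$ contains $T_b$ for every $b\in B$, and its orbit through $0$ is $B$.
\item Let $f$ be a mapping from $A$ to a commutative Moufang loop, with $f(0)=0$. If $fT_s=T_{f(s)}f$ holds for every $s\in S$, then it holds for every $s\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_{x+y}=T_x^2T_yT_x^{-1}$ and $T_{-x}=T_x^{-1}$. Therefore the sets $\{x:T_x\in\langle T_s:s\in S\rangle\}$ and $\{x:fT_x=T_{f(x)}f\}$ are subloops. The claim about the orbit follows, since each $T_s^{\pm1}$ preserves $B$.
\end{proof}

\section{The displacement group}\label{sec:dis}

Without idempotence, the translations of a semimedial left quasigroup need not be endomorphisms. We will see that they do preserve the ternary operation $L_x^{-1}L_y(z)$, so we work with this operation instead.

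\begin{de}
A \emph{displacement system} is a set $Q$ with mappings $\delta_{x,y}:Q\to Q$, for $x,y\in Q$, such that for all $x,y,z,w\in Q$:
\begin{enumerate}
\item[(D1)] $\delta_{x,x}=1$ and $\delta_{x,y}\delta_{y,z}=\delta_{x,z}$;
\item[(D2)] $\alpha\delta_{x,y}=\delta_{\alpha(x),\alpha(y)}\alpha$, where $\alpha=\delta_{z,w}$;
\item[(D3)] $\delta_{y,z}(x)=\delta_{x,z}\delta_{y,x}(x)$.
\end{enumerate}
By (D1), the $\delta_{x,y}$ are permutations. They generate the \emph{displacement group} $\dis Q$. Its orbits are called the \emph{orbits of $Q$}, and $Qe$ is the orbit containing $e$. We also put
$$U_x(y)=\delta_{x,y}(x).$$
\end{de}

We view displacement systems as algebras with the ternary operation $\delta_{x,y}(z)$. They form a variety, and (D2) says that $\dis Q$ consists of automorphisms. A homomorphism $f$ maps orbits into orbits and satisfies $fU_x=U_{f(x)}f$. Note that $U_x$ fixes $x$ and maps $Q$ into $Qx$.

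\begin{proposition}\label{prop:system}
Let $Q$ be a left semimedial left quasigroup and put $\delta_{x,y}=L_x^{-1}L_y$. Then
\begin{enumerate}
\item {\rm(D1)} holds, and {\rm(D2)} holds for every $\alpha\in\lmlt Q$;
\item $Q$ is semimedial if and only if {\rm(D3)} holds;
\item $Q$ is medial if and only if $\dis Q=\langle\delta_{x,y}:x,y\in Q\rangle$ is abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
The left semimedial law says that $L_{xy}=L_{xx}L_yL_x^{-1}$. Hence $\delta_{xy,xz}=L_x\delta_{y,z}L_x^{-1}$, which gives (1). By the same formula, $(yz)(xw)=(yx)(zw)$ is equivalent to $L_zL_y^{-1}L_x(w)=L_xL_y^{-1}L_z(w)$, that is, to $\delta_{x,z}\delta_{y,x}(w)=\delta_{y,z}(w)$. Taking $w=x$ gives (2). Since $\delta_{y,z}=\delta_{y,x}\delta_{x,z}$, and the $\delta_{x,y}$ with a fixed $x$ generate $\dis Q$, we also get (3).
\end{proof}

Part (3) is known, see \cite{Bon}. In a left quasigroup we have $U_x=L_x^{-1}R_x$. By (1), $\dis Q$ is normal in $\lmlt Q$, so it is also generated by the mappings $L_xL_y^{-1}$, as in \cite{JPSZ}.

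For the rest of the section, $Q$ is a displacement system. Once a base point $e$ is chosen, we abbreviate $\tau_y=\delta_{e,y}$ and $U=U_e$. Thus $\delta_{y,z}=\tau_y^{-1}\tau_z$ and $U(y)=\tau_y(e)$. Conditions (D1) and (D2) give $\delta_{e,\alpha(w)}=\delta_{e,\alpha(e)}\alpha\delta_{e,w}\alpha^{-1}$, and for $\alpha=\tau_z$ this reads
\begin{equation}\label{eq:left}
\tau_{\tau_z(w)}=\tau_{U(z)}\tau_z\tau_w\tau_z^{-1}.
\end{equation}
Condition (D3) for $x=e$ reads
\begin{equation}\label{eq:right}
\tau_y^{-1}\tau_z(e)=\tau_z\tau_y^{-1}(e).
\end{equation}

Let $\lambda_n$ be the intersection of the kernels of all products $U_{x_1}\cdots U_{x_n}$. In particular, $\lambda_0$ is the equality.

\begin{lemma}\label{lem:U}
For every $e\in Q$ and $n\geq0$,
\begin{enumerate}
\item $U_e$ is an endomorphism, and hence $\lambda_n$ is a congruence;
\item $\ker U_e^n\subseteq\lambda_{n+1}$;
\item $x\mathrel{\lambda_1}y$ implies $\delta_{x,y}=1$.
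\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluate \eqref{eq:left} at $e$ and use \eqref{eq:right}. We get $U\tau_z(w)=\tau_{U(z)}\tau_w(e)=\tau_{U(z)}U(w)$, so $U\delta_{y,z}=\delta_{U(y),U(z)}U$.

(2) Put $D=\dis Q$. By (1), $U_xD\subseteq DU_x$, so $U_{\alpha(x)}=\alpha U_x\alpha^{-1}\in DU_x$ for $\alpha\in D$. Since $U_x(y)\in Qx$, it follows that $U_xU_y=U_{U_x(y)}U_x\in DU_x^2$. By induction, $U_xU_{y_1}\cdots U_{y_n}\in DU_x^{n+1}$. So the kernel of this product does not depend on $y_1,\dots,y_n$. It therefore equals $\ker U_xU_e^n$, which contains $\ker U_e^n$.

(3) For every $w$, the equality $\delta_{w,x}(w)=\delta_{w,y}(w)$ gives $\delta_{x,y}(w)=w$.
\end{proof}

We first treat the systems that behave like quasigroups. The next lemma is the counterpart of Kepka's theorem \cite{Kep}. Its commutativity argument was prompted by the antiautomorphic inverse property of automorphic loops \cite{JKNV}, and its last step is a special case of a result of Pflugfelder \cite{Pfl}.

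\begin{lemma}\label{lem:latin}
Assume that $U=U_e$ is bijective. Then $x+y=\tau_{U^{-1}(x)}(y)$ defines a commutative Moufang loop on $Q$ with zero $e$. The mapping $U$ is an automorphism of this loop, and $U(x)\equiv x$ for all $x$.
\end{lemma}

\begin{proof}
Write $0=e$ and $T_x=\tau_{U^{-1}(x)}$. Then $T_0=1$ and $T_x(0)=x$. By Lemma \ref{lem:U}(1), $UT_x=T_{U(x)}U$, so $U$ preserves $+$. If $h\in\dis Q$ fixes $0$, then $hU=Uh$ and $h\tau_y=\tau_{h(y)}h$, so $h$ preserves $+$ as well.

\emph{Inverses.} Put $\bar x=T_x^{-1}(0)$. By \eqref{eq:right}, $T_x^{-1}(y)=y+\bar x$, that is,
\begin{equation}\label{eq:ci}
x+(y+\bar x)=y=(x+y)+\bar x.
\end{equation}
Hence $\bar x=T_{x+y}^{-1}(y)=y+\overline{x+y}$, and so $\overline{x+y}=T_y^{-1}(\bar x)=\bar x+\bar y$. The mapping $x\mapsto\bar x$ commutes with automorphisms of $+$, and it is injective because $\bar x$ determines $T_x^{-1}$. Now $T_xT_{\bar x}$ fixes $0$, and it fixes $\bar x$ by \eqref{eq:ci}. So it fixes $x$, which means that $\bar x+x=0$. Thus $x\mapsto\bar x$ is an involutory automorphism, and we write $-x$ for $\bar x$.

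\emph{Commutativity.} Given $y,z$, put $x=-(y+z)=(-y)+(-z)$. By \eqref{eq:ci}, $x+y=-z$ and $z+x=-y$. The mapping $h=T_zT_xT_y$ therefore satisfies
$$h(0)=z+(x+y)=0,\qquad h(z)=z+(x+(y+z))=z,\qquad h(-y)=z+x=-y.$$
So $h$ is an automorphism fixing $y$ and $z$, and
$$y+z=h(y+z)=h(-x)=z+(x+(y+(-x)))=z+y.$$
We have shown that $(Q,+)$ is a commutative loop with $T_x^{-1}=T_{-x}$.

\emph{The Moufang law.} Let $a\in Q$ and $b=U(a)$. With $z=U^{-1}(a)$ and $w=U^{-1}(v)$, equation \eqref{eq:left} becomes $T_{b+v}T_a=T_bT_aT_v$. The case $v=a$ gives $T_bT_a=T_{b+a}$. Hence
\begin{equation}\label{eq:pfl}
(b+v)+(a+w)=(b+a)+(v+w)
\end{equation}
for all $v,w$. The right-hand side is symmetric in $v,w$. Replacing $v,w$ by $v-a$, $w-a$, we see that $N=T_bT_a^{-1}$ satisfies $N(v)+w=N(w)+v$. Setting $w=0$ gives $N=T_n$, where $n=b-a$. Thus $(v+n)+w=v+(n+w)$.

Denote this element by $t$. Then $(t-w)-n=v=t-(w+n)$, and taking inverses gives $(-t+w)+n=-t+(w+n)$. Here $t$ and $w$ are arbitrary. Together with commutativity, this shows that $n$ associates with all pairs in every position. We can now cancel $n$ from \eqref{eq:pfl}, where $b=a+n$, and obtain the Moufang law.
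\end{proof}

\begin{lemma}\label{lem:limit}
For every $e\in Q$ there are a displacement system $P$ and a homomorphism $\pi:Q\to P$ such that $U_{\pi(e)}$ is bijective on $P$ and $\ker\pi\subseteq\bigcup_n\lambda_n$. In the loop on $P$ with zero $\pi(e)$, for all $y,w\in P$,
\begin{enumerate}
\item $U_w(y)\equiv y$;
\item $U_w(\alpha(w))=\alpha(w)$ for every $\alpha$ in the derived subgroup of $\dis P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the direct limit of $Q\to Q\to\cdots$, where every arrow is the endomorphism $U=U_e$. Its elements are the classes $[x,n]=[U(x),n+1]$. Put $\pi(x)=[x,0]$. Then $\ker\pi=\bigcup_n\ker U^n$, and Lemma \ref{lem:U}(2) applies. The mapping $u=U_{\pi(e)}$ sends $[x,n]$ to $[U(x),n]$, so it has the inverse $[x,n]\mapsto[x,n+1]$.

By Lemma \ref{lem:latin}, $P$ is a commutative Moufang loop, $\delta_{x,y}=T_{u(x)}^{-1}T_{u(y)}$, and $\eps(x)=u(x)-x$ is a homomorphism $P\to Z(P)$. Consequently,
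$$U_w(y)=(u(y)+w)-u(w)=y+\eps(y)-\eps(w).$$
This proves (1). For a product $\alpha$ of translations, $\eps(\alpha(w))-\eps(w)$ does not depend on $w$, and it defines a homomorphism from $\dis P$ to the abelian group $Z(P)$. This homomorphism vanishes on the derived subgroup, and (2) follows.
\end{proof}

Our aim is to lift property (2) from $P$ to $Q$. Write $x\sim y$ if $U_x(y)=y$. In a left quasigroup, this means that $xy=yx$.

\begin{lemma}\label{lem:commute}
The relation $\sim$ is an equivalence. If $x\sim y$, then $w\sim\delta_{x,y}(w)$ for every $w\in Q$.
\end{lemma}

\begin{proof}
Let $x\sim y$, take $x$ as the base point and put $\tau=\tau_y$. Then $\tau(x)=y$ and $U_x\tau=\tau_{U(y)}U_x=\tau U_x$, so $U_y=\tau U_x\tau^{-1}=U_x$. Conversely, $U_x=U_y$ implies $U_x(y)=y$. So $x\sim y$ if and only if $U_x=U_y$, and $\sim$ is an equivalence.

Now put $\beta=\tau_w^{-1}\tau\tau_w$. By \eqref{eq:left}, $\delta_{w,\tau(w)}=\tau_w^{-1}\tau^2\tau_w\tau^{-1}=\beta^2\tau^{-1}$. Two applications of (D3) at the point $w$ give
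$$\tau(w)=\delta_{w,y}\delta_{x,w}(w)=\beta(w),\qquad\tau^{-1}(w)=\delta_{w,x}\delta_{y,w}(w)=\beta^{-1}(w).$$
Therefore $U_w(\tau(w))=\beta^2\tau^{-1}(w)=\beta(w)=\tau(w)$.
\end{proof}

\begin{theorem}\label{thm:key}
Let $Q$ be a displacement system and $D=\dis Q$. Then $w\sim\alpha(w)$ for every $w\in Q$ and $\alpha\in[D,D]$.
\end{theorem}

\begin{proof}
The group $D$ permutes the classes of $\sim$. Let $K$ be the kernel of this action; we have to prove that $[D,D]\leq K$. Put
$$\omega_{x,y,z}=\delta_{x,y}\delta_{x,z}^{-1}\delta_{x,y}^{-1}\delta_{x,z}.$$
By \eqref{eq:right}, this commutator fixes $x$. Consider the following property of a displacement system:
\begin{equation}
U_w(\omega_{x,y,z}(w))\mathrel{\lambda_n}\omega_{x,y,z}(w)\quad\text{for all }x,y,z,w.\tag{$C_n$}
\end{equation}

\emph{Step 1: $Q$ satisfies $(C_n)$ for some $n\geq1$.} Consider the direct power $Q^{Q^4}$, and let $x,y,z,w$ be its elements given by the four projections $Q^4\to Q$. Apply Lemma \ref{lem:limit} to this power. By part (2), the two sides of $(C_n)$ have the same image under $\pi$, so they are related by some $\lambda_n$ with $n\geq1$. Testing with constant tuples, we see that they are $\lambda_n$-related in each coordinate. The coordinates run through all quadruples of elements of $Q$.

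\emph{Step 2: in any displacement system, $(C_1)$ implies $[D,D]\leq K$, and hence $(C_0)$.} Let $\omega=\omega_{x,y,z}$, $w\in Q$ and $v=U_w(\omega(w))$. Since $v\mathrel{\lambda_1}\omega(w)$, we have $U_w(v)=U_w(\omega(w))=v$, that is, $w\sim v$. Lemmas \ref{lem:U}(3) and \ref{lem:commute} give $\delta_{w,\omega(w)}=\delta_{w,v}\in K$. Hence, for all $s,t\in Q$,
$$\omega\delta_{s,t}\omega^{-1}=\delta_{\omega(s),\omega(t)}=\delta_{\omega(s),s}\,\delta_{s,t}\,\delta_{t,\omega(t)}\in\delta_{s,t}K.$$
Thus every $\omega_{x,y,z}$ is central in $D/K$.

Fix $w\in Q$. The $\delta_{w,y}$ generate $D$, and their commutators $\omega_{w,y,z}$ are central modulo $K$. So the images of the $\omega_{w,y,z}$, with $y,z\in Q$, generate a normal subgroup of $D/K$ with an abelian quotient. Since they all fix $w$, every element of $[D,D]$ preserves the class of $w$. As $w$ was arbitrary, $[D,D]\leq K$.

\emph{Step 3: $(C_{n+1})$ implies $(C_n)$.} If $s\mathrel{\lambda_{n+1}}t$, then $U_x(s)\mathrel{\lambda_n}U_x(t)$ for all $x$, so the images of $s$ and $t$ are $\lambda_1$-related in $Q/\lambda_n$. Therefore, if $Q$ satisfies $(C_{n+1})$, then $Q/\lambda_n$ satisfies $(C_1)$. By Step 2 it satisfies $(C_0)$, which is $(C_n)$ for $Q$.

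By Steps 1 and 3, $Q$ satisfies $(C_1)$, and Step 2 finishes the proof.
\end{proof}

\section{Orbit decomposition}\label{sec:dec}

Theorem \ref{thm:key} allows us to embed each orbit into the product of an abelian group and the loop from Lemma \ref{lem:limit}.

\begin{proposition}\label{prop:orbit}
Let $Q$ be a displacement system and $e\in Q$. There is a unique commutative Moufang loop $\orb e$ on the set $Qe$, with zero $e$, such that
\begin{equation}\label{eq:orbit}
\delta_{e,z}(w)=U_e(z)+w\qquad\text{for all }z\in Q,\ w\in Qe.
\end{equation}
It has the following properties.
\begin{enumerate}
\item It is generated by $U_e(Q)$, and each of its translations is the restriction of an element of $\dis Q$.
\item $U_e(x)\equiv x$ for all $x\in Qe$, and $U_eU_w(y)\equiv U_e(y)$ for all $w,y\in Q$.
\item Let $f$ be a homomorphism from $Q$ to a displacement system, and let $\tilde e$ be in the orbit of $f(e)$. Then $x\mapsto f(x)-f(e)$ is a homomorphism $\orb e\to\orb{\tilde e}$.
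\end{enumerate}
\end{proposition}

\begin{proof}
Put $D=\dis Q$. Let $p(x)$ denote the $[D,D]$-orbit of $x$, and put $B=p(Qe)$. The abelian group $D/[D,D]$ acts transitively on $B$. This makes $B$ an abelian group with zero $p(e)$, such that $p(\alpha(w))=p(\alpha(e))+p(w)$ for $\alpha\in D$ and $w\in Qe$. Take $\pi:Q\to P$ from Lemma \ref{lem:limit} and define
$$\iota:Qe\to B\times P,\qquad x\mapsto(p(x),\pi(x)).$$

Suppose that $\iota(x)=\iota(y)$. The first coordinate gives $U_x(y)=y$, by Theorem \ref{thm:key}. The second gives $x\mathrel{\lambda_n}y$ for some $n$. Hence $y=U_x^n(y)=U_x^n(x)=x$, and $\iota$ is injective.

The equality $\iota(\delta_{e,z}(w))=\iota(U_e(z))+\iota(w)$ holds in both coordinates, by the definitions of the additions. The $\delta_{e,z}$ generate $D$, so $\iota(Qe)$ is the orbit of zero under the group generated by the translations by the elements of $\iota(U_e(Q))$. By Lemma \ref{lem:loop}(1), $\iota(Qe)$ is the subloop generated by these elements. Transporting its addition to $Qe$, we obtain \eqref{eq:orbit}. If $\pi(x)\equiv\pi(y)$ for $x,y\in Qe$, then $x\equiv y$, because $B$ is a group. Thus (2) follows from Lemma \ref{lem:limit}(1).

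Property (1) holds for every commutative Moufang loop satisfying \eqref{eq:orbit}, by Lemma \ref{lem:loop}(1). Now let $f$ be a homomorphism, and take any such loops with zeros $e$ and $f(e)$. From $f\delta_{e,z}=\delta_{f(e),f(z)}f$ we get $fT_s=T_{f(s)}f$ for $s\in U_e(Q)$. By Lemma \ref{lem:loop}(2), $f$ is a loop homomorphism. The case $f=1$ proves uniqueness.

For (3), use (1) to extend the translation by $-f(e)$ of $\orb{\tilde e}$ to an element $\alpha$ of the displacement group. Then $\alpha f$ is a homomorphism sending $e$ to $\tilde e$, and the previous paragraph applies.
\end{proof}

We call $\orb e$ the \emph{orbit loop} at $e$. The following definitions describe how the orbit loops fit together.

\begin{de}
A \emph{Moufang mesh} $(\sigma;A_i;\varphi_{i,j};\psi_j;c_{i,j})$ over a non-empty set $I$ consists of a permutation $\sigma:j\mapsto j'$ of $I$, commutative Moufang loops $A_i$ (the \emph{fibres}), homomorphisms $\varphi_{i,j}:A_i\to A_{j'}$ and $\psi_j:A_j\to A_{j'}$, and constants $c_{i,j}\in A_{j'}$. With $z_{i,j}=c_{i,j}-c_{j,j}$, we require for all $i,j,k\in I$:
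\begin{enumerate}
\item[(M1)] $\psi_j$ is bijective, and $\varphi_{j,j}(a)\equiv\psi_j(a)$ for all $a\in A_j$;
\item[(M2)] $z_{i,j}$ is central;
\item[(M3)] $\varphi_{j',k'}\varphi_{i,j}=\varphi_{k',k'}\varphi_{i,k}$ and $\varphi_{j',k'}\psi_j=\psi_{k'}\varphi_{j,k}$;
\item[(M4)] $\varphi_{j',k'}(c_{i,j})+z_{j',k'}=\varphi_{k',k'}(c_{i,k})+\psi_{k'}(z_{j,k})$.
\end{enumerate}
The mesh is \emph{indecomposable} if, for every $j$, the loop $A_{j'}$ is generated by the elements $z_{i,j}$ and $\varphi_{i,j}(a)$ with $i\in I$ and $a\in A_i$.
\end{de}

\begin{de}
The \emph{sum} of the mesh is the disjoint union of the fibres, with the operation
$$a*b=c_{i,j}+\bigl(\varphi_{i,j}(a)+\psi_j(b)\bigr)\qquad(a\in A_i,\ b\in A_j).$$
\end{de}

It is convenient to put $h_k(x)=z_{i,k}+\varphi_{i,k}(x)$ for $x\in A_i$. Then $h_k$ agrees with $\varphi_{k,k}$ on $A_k$, and by (M2),
\begin{equation}\label{eq:sum}
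x*w=c_{k,k}+\bigl(h_k(x)+\psi_k(w)\bigr)\qquad\text{for }w\in A_k.
\end{equation}

\begin{lemma}\label{lem:mesh1}
Assume only {\rm(M1)} and {\rm(M2)}. Then the sum is a left quasigroup, and it is right semimedial if and only if {\rm(M3)} and {\rm(M4)} hold. In that case it is semimedial, and it is medial if all fibres are groups.
\end{lemma}

\begin{proof}
Every left translation maps $A_k$ bijectively onto $A_{k'}$, so the sum is a left quasigroup.

Fix $k$ and abbreviate $c=c_{k,k}$, $\varphi=\varphi_{k',k'}$, $\psi=\psi_{k'}$. By (M1), $\eps=\varphi-\psi$ is a homomorphism $A_{k'}\to Z(A_{k''})$, and both $\varphi$ and $\psi$ map central elements to central elements. For $x\in A_i$ and $y\in A_j$, put $X=h_k(x)$ and $Y=h_k(y)$, and consider the equation
\begin{equation}\label{eq:F}
h_{k'}(x*y)=\psi\bigl(c+(X+Y)\bigr)+\eps(c+X).
\end{equation}
Its right-hand side equals $\varphi(c)+(\varphi(X)+\psi(Y))$. After collecting the central summands, the two sides become
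\begin{gather*}
\bigl(\varphi_{j',k'}(c_{i,j})+z_{j',k'}\bigr)+\bigl(\varphi_{j',k'}\varphi_{i,j}(x)+\varphi_{j',k'}\psi_j(y)\bigr),\\
\bigl(\varphi(c_{i,k})+\psi(z_{j,k})\bigr)+\bigl(\varphi\varphi_{i,k}(x)+\psi\varphi_{j,k}(y)\bigr).
\end{gather*}
By setting one or both variables to zero, we see that \eqref{eq:F} holds for all $k,x,y$ if and only if (M3) and (M4) hold.

Let $0$ be the zero of $A_k$. Since $(c+X)+(c+Y)=c+(c+(X+Y))$, we have
\begin{align*}
(x*y)*(0*0)&=c_{k',k'}+\bigl(\psi(c)+h_{k'}(x*y)\bigr),\\
(x*0)*(y*0)&=c_{k',k'}+\bigl(\psi(c)+\bigl(\psi(c+(X+Y))+\eps(c+X)\bigr)\bigr).
\end{align*}
So the right semimedial law implies \eqref{eq:F}.

Conversely, assume \eqref{eq:F}. Let $v$ be arbitrary, $w\in A_k$, $V=h_k(v)$ and $W=\psi_k(w)$. By \eqref{eq:sum} and the Moufang law,
$$(x*y)*(v*w)=c_{k',k'}+\Bigl(\psi\bigl(2c+((X+Y)+(V+W))\bigr)+\eps(c+X)\Bigr).$$
Hence $y$ and $v$ can be interchanged whenever $(X+Y)+(V+W)=(X+V)+(Y+W)$. This always holds in a group. In general, by \eqref{eq:mouf}, it holds if $X\equiv Y$ or $V\equiv W$. The first case covers $x=y$, which is the left semimedial law. By (M1), the second covers $v=w$, which is the right one.
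\end{proof}

\begin{lemma}\label{lem:mesh2}
A Moufang mesh is indecomposable if and only if its fibres are the orbits of its sum. In that case, each $A_k$ is the orbit loop at its zero, and if the sum is medial, then all fibres are groups.
\end{lemma}

\begin{proof}
Let $Q$ be the sum and $0$ the zero of $A_k$. By \eqref{eq:sum}, $\delta_{0,x}$ acts on $A_k$ as the translation by $\psi_k^{-1}h_k(x)$. The mappings $\delta_{0,x}$ generate $\dis Q$. By Lemma \ref{lem:loop}(1), the orbit of $0$ is the subloop generated by $\psi_k^{-1}h_k(Q)$. This proves the equivalence, and $A_k=\orb0$ follows from the uniqueness in Proposition \ref{prop:orbit}. If $Q$ is medial, then $\dis Q$ is abelian. So the translations of $A_k$ commute, by Proposition \ref{prop:orbit}(1), and $A_k$ is associative.
\end{proof}

For medial quandles, the zeros of the orbits can be chosen arbitrarily. Here they have to be aligned in order to obtain (M2).

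\begin{lemma}\label{lem:mesh3}
Every semimedial left quasigroup $Q$ is the sum of an indecomposable Moufang mesh.
\end{lemma}

\begin{proof}
Choose $e\in Q$ and representatives $f_i$, $i\in I$, of the orbits. Put $e_i=U_{f_i}(e)\in Qf_i$ and $A_i=\orb{e_i}$. By Proposition \ref{prop:orbit}(2), in the loop $A_j$ we have
$$U_{e_j}(e_i)=U_{e_j}U_{f_i}(e)\equiv U_{e_j}(e)\equiv U_{e_j}U_{f_j}(e)=U_{e_j}(e_j)=0.$$
So $g_{i,j}=U_{e_j}(e_i)$ is central in $A_j$.

Each $L_x$ is an automorphism of the displacement system, so it permutes the orbits. Since $L_y=L_x\delta_{x,y}$, the induced permutation $j\mapsto j'$ of $I$ does not depend on $x$. For $a\in A_i$ and $b\in A_j$, define
$$c_{i,j}=e_ie_j,\qquad\psi_j(b)=e_jb-c_{j,j},\qquad\varphi_{i,j}(a)=\psi_j\bigl(U_{e_j}(a)-g_{i,j}\bigr).$$
Proposition \ref{prop:orbit}(3), applied to $L_{e_j}$ and to $U_{e_j}$, shows that $\psi_j$ is an isomorphism $A_j\to A_{j'}$ and that $\varphi_{i,j}$ is a homomorphism. By \eqref{eq:orbit},
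$$ab=L_{e_j}\delta_{e_j,a}(b)=c_{j,j}+\psi_j\bigl(U_{e_j}(a)+b\bigr)=\bigl(c_{j,j}+\psi_j(g_{i,j})\bigr)+\bigl(\varphi_{i,j}(a)+\psi_j(b)\bigr).$$
Taking $a=e_i$ and $b=e_j$, we get $c_{i,j}=c_{j,j}+\psi_j(g_{i,j})$. Hence (M2) holds and $ab=a*b$. Condition (M1) follows from $g_{j,j}=0$ and $U_{e_j}(a)\equiv a$ for $a\in A_j$. Now Lemma \ref{lem:mesh1} gives (M3) and (M4), and Lemma \ref{lem:mesh2} gives indecomposability.
\end{proof}

\begin{theorem}\label{thm:main}
Semimedial left quasigroups are exactly the sums of indecomposable Moufang meshes. The fibres of such a mesh are the orbit loops of its sum. Moreover, the sum is
\begin{enumerate}
\item medial if and only if all fibres are abelian groups;
\item a (distributive) quandle if and only if $\sigma=1$, $c_{j,j}=0$ and $\psi_j=1-\varphi_{j,j}$ for every $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Everything except (2) is contained in Lemmas \ref{lem:mesh1}--\ref{lem:mesh3}. The conditions in (2) express that $a*a=a$ for all $a$.
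\end{proof}

Suppose that both (1) and (2) hold. Then the second half of (M3) follows from the first half with $i=j$, and (M4) becomes $\varphi_{j,k}(c_{i,j})=\varphi_{k,k}(c_{i,k}-c_{j,k})$. These are the affine meshes of \cite{JPSZ}, so we recover Theorem 3.14 of that paper.

For a mesh with one fibre, (M2) and (M4) are void. We obtain the following statement, in which the case of bijective $\varphi$ is Kepka's theorem.

\begin{corollary}
A semimedial left quasigroup with a single orbit, in particular a connected distributive quandle, has the form $a*b=c+(\varphi(a)+\psi(b))$ over a commutative Moufang loop. Here $\psi$ is an automorphism, $\varphi$ is an endomorphism commuting with $\psi$, and $\varphi(a)\equiv\psi(a)$ for all $a$.
\end{corollary}

\begin{example}\label{ex:core}
Define an addition on $A=\Z^3\times\Z_3$ by
$$(x,s)+(y,t)=\bigl(x+y,\ s+t+(x_1y_2-x_2y_1)(x_3-y_3)\bigr).$$
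The same formula on $\Z_3^3\times\Z_3$ gives a non-associative commutative Moufang loop of order $81$, see \cite[Section 2.2]{Sta}. The loop $A$ is a subdirect product of that loop and $\Z^3$, so it is also commutative Moufang and non-associative. By Lemma \ref{lem:mesh1}, $a*b=2a-b$ defines a distributive quandle $Q$ on $A$. Its orbits are the eight cosets of $2A$. The orbit loop $2A\simeq A$ is not a group, so $Q$ is not medial.

Let $(x,s)$ and $(y,t)$ lie in a latin subquandle of $Q$. Then $(x,s)$ is in the image of every power of $R_{(y,t)}$, so $x-y\in2^n\Z^3$ for all $n$, and $x=y$. Latin subquandles thus have at most three elements, and are medial. Hence $Q$ is not a direct product of a latin quandle and a medial quandle.
\end{example}

\section{Isomorphism theorem}\label{sec:iso}

\begin{de}
Moufang meshes $(\sigma;A_i;\varphi_{i,j};\psi_j;c_{i,j})$ and $(\tilde\sigma;\tilde A_i;\tilde\varphi_{i,j};\tilde\psi_j;\tilde c_{i,j})$ are \emph{homologous} if the following holds after a suitable renaming of the indices of the second mesh. The index sets coincide, $\sigma=\tilde\sigma$, and there are isomorphisms $\alpha_i:A_i\to\tilde A_i$ and constants $d_i\in\tilde A_i$ such that, for all $i,j$,
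\begin{enumerate}
\item[(H1)] $\kappa_{i,j}\alpha_{j'}\varphi_{i,j}=\tilde\varphi_{i,j}\alpha_i$ and $\kappa_{i,j}\alpha_{j'}\psi_j=\tilde\psi_j\alpha_j$;
\item[(H2)] $d_{j'}+\alpha_{j'}(c_{i,j})=\tilde c_{i,j}+b_{i,j}$;
\item[(H3)] $\tilde\varphi_{i,j}(d_i)\equiv\tilde\psi_j(d_j)$.
\end{enumerate}
Here $b_{i,j}=\tilde\varphi_{i,j}(d_i)+\tilde\psi_j(d_j)$ and $\kappa_{i,j}=T_{b_{i,j}}^{-1}T_{\tilde c_{i,j}}^{-1}T_{d_{j'}}T_{\alpha_{j'}(c_{i,j})}$.
\end{de}

Condition (H2) says that $\kappa_{i,j}$ fixes zero, in which case it is an automorphism of $\tilde A_{j'}$.

\begin{theorem}\label{thm:iso}
Two indecomposable Moufang meshes have isomorphic sums if and only if they are homologous.
\end{theorem}

\begin{proof}
First suppose that $\sigma=\tilde\sigma$ and that we are given isomorphisms $\alpha_i$ and constants $d_i$ satisfying (H3). Define a bijection $f$ by $f(x)=d_i+\alpha_i(x)$ for $x\in A_i$. For $x\in A_i$ and $y\in A_j$ we have
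\begin{align*}
f(x*y)&=T_{d_{j'}}T_{\alpha_{j'}(c_{i,j})}\bigl(\alpha_{j'}\varphi_{i,j}(x)+\alpha_{j'}\psi_j(y)\bigr),\\
f(x)*f(y)&=T_{\tilde c_{i,j}}T_{b_{i,j}}\bigl(\tilde\varphi_{i,j}\alpha_i(x)+\tilde\psi_j\alpha_j(y)\bigr),
\end{align*}
where the second line uses (H3) and \eqref{eq:mouf}. Equality for $x=0$, $y=0$ is (H2). Once it holds, $\kappa_{i,j}$ is an automorphism, and equality for all $x,y$ is equivalent to (H1). So $f$ is an isomorphism if and only if (H1) and (H2) hold. This proves the implication $(\Leftarrow)$.

$(\Rightarrow)$ An isomorphism $f$ of the sums is an isomorphism of displacement systems, so it maps fibres onto fibres. Rename the indices so that $f(A_i)=\tilde A_i$. Then $\sigma=\tilde\sigma$. Let $0_i$ be the zero of $A_i$, and put $d_i=f(0_i)$ and $\alpha_i(x)=f(x)-d_i$. The $\alpha_i$ are isomorphisms, by Lemma \ref{lem:mesh2} and Proposition \ref{prop:orbit}(3). In view of the first paragraph, only (H3) remains to be checked.

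The element $U_{0_j}(0_i)=\psi_j^{-1}(z_{i,j})$ is central, so its image $t=U_{d_j}(d_i)$ under $f$ satisfies $t\equiv d_j$. By the definition of $U$, we have $d_j*t=d_i*d_j$, that is,
$$\tilde\varphi_{j,j}(d_j)+\tilde\psi_j(t)=\tilde z_{i,j}+\bigl(\tilde\varphi_{i,j}(d_i)+\tilde\psi_j(d_j)\bigr).$$
Modulo the centre, this gives $\tilde\varphi_{i,j}(d_i)\equiv\tilde\varphi_{j,j}(d_j)\equiv\tilde\psi_j(d_j)$.
\end{proof}

\begin{remark}
In the medial case, (H3) is void and (H2) implies $\kappa_{i,j}=1$. For distributive quandles, we can compose $f$ with an element of the displacement group to make one $d_i$ zero. Then all $d_j$ are central by (H3). The constants of both meshes are central as well, so again $\kappa_{i,j}=1$. Thus the criterion of \cite[Theorem 4.2]{JPSZ} holds for all distributive quandles, with the $d_i$ taken from the centres.
\end{remark}

\section{The range of the representation}\label{sec:range}

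One would like to have a mesh representation for every quandle. We show that, as long as the fibres are commutative, Theorem \ref{thm:main} already covers all quandles that have one. For quasigroups, the implication $(4)\Rightarrow(3)$ below is due to Kepka \cite{Kep2}.

\begin{theorem}\label{thm:range}
The following are equivalent for a left semimedial left quasigroup $Q$, and in particular for a quandle.
\begin{enumerate}
\item $Q$ is the sum of a Moufang mesh.
\item Every orbit carries a commutative binary operation with a neutral element $e$, such that each $L_e^{-1}L_a$, $a\in Q$, acts on the orbit as a translation.
\item $Q$ satisfies the identity $(xy)(zx)=(xz)(yx)$.
\item $Q$ is semimedial.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that $(1)\Leftrightarrow(4)$, and $(4)\Rightarrow(2)$ is Proposition \ref{prop:orbit}. Recall that (D1), (D2) and \eqref{eq:left} do not depend on the right semimedial law. Since $L_{ey}=L_{ee}L_yL_e^{-1}$, identity (3) for $x=e$ says that $\tau_y\tau_z(e)=\tau_z\tau_y(e)$, that is,
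\begin{equation}\label{eq:middle}
\tau_y(U(z))=\tau_z(U(y))\qquad\text{for all }y,z\in Q.
\end{equation}

$(2)\Rightarrow(3)$. If $\tau_y$ acts as a translation, then it is the translation by $\tau_y(e)=U(y)$. So commutativity gives \eqref{eq:middle} for one base point in each orbit. By (D2), it then holds for all base points.

$(3)\Rightarrow(4)$. Fix $e,z\in Q$ and put $\tau=\tau_z$, $\beta=\tau_{U(z)}$. By \eqref{eq:left}, $\tau_{\tau(w)}=\beta\tau\tau_w\tau^{-1}$, and in particular $\tau_{\tau(z)}=\beta\tau$. Apply \eqref{eq:middle} to the elements $\tau(z)$ and $\tau(w)$, and cancel $\beta\tau$. We get
$$U\tau(w)=\tau_w(t),\qquad\text{where }t=\tau^{-1}U\tau(z)$$
does not depend on $w$. The case $w=e$ shows that $t=U(U(z))$. Using \eqref{eq:middle} once more, we obtain $U\tau(w)=\beta(U(w))=\beta\tau_w(e)$. On the other hand, $U\tau(w)=\tau_{\tau(w)}(e)=\beta\tau\tau_w\tau^{-1}(e)$. Hence $\tau^{-1}\tau_w(e)=\tau_w\tau^{-1}(e)$. This is (D3), and Proposition \ref{prop:system}(2) applies.
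\end{proof}

\begin{corollary}
A quandle $Q$ is distributive if and only if every orbit $A$ carries a commutative loop such that
$$ab=h(a)+\psi(b)\qquad(a\in Q,\ b\in A)$$
for some automorphism $\psi$ of $A$ and some mapping $h:Q\to A$.
\end{corollary}

\begin{proof}
A distributive quandle has this form by Theorem \ref{thm:main} and \eqref{eq:sum}. Conversely, idempotence gives $h(0)=0$, so $L_0^{-1}L_a$ acts on $A$ as the translation by $\psi^{-1}h(a)$.
\end{proof}

\begin{remark}
For connected quandles, non-commutative loops give nothing more. Suppose that $ab=\varphi(a)+\psi(b)$, where $\varphi,\psi$ are endomorphisms of an arbitrary loop. Quandles satisfy $x(yx)=(xy)x$, so $\varphi=R_0$ commutes with $\psi=L_0$. Hence $R_0$ is an endomorphism of the quandle, and by connectedness, so is every $R_a$.
\end{remark}

\section{Latin and reductive factors}\label{sec:fin}

A binary algebra is \emph{reductive} if, for some $m$, all products of $m$ right translations are constant mappings. We show that the behaviour seen in Example \ref{ex:core} does not occur in finite algebras. In the medial idempotent case, decompositions of this kind go back to Kearnes \cite{Kea}; see also \cite[Section 5]{JPSZ}.

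\begin{theorem}\label{thm:finite}
Every finite semimedial left quasigroup $Q$ is isomorphic to the direct product of a semimedial quasigroup and a reductive medial left quasigroup. Both factors are unique up to isomorphism.
\end{theorem}

\begin{proof}
We have $R_a=L_aU_a$, and $U_a\alpha=\alpha U_{\alpha^{-1}(a)}$ for $\alpha\in\lmlt Q$. So, up to left factors from $\lmlt Q$, the products of $m$ right translations are the same as the products of $m$ mappings $U_a$. By Lemma \ref{lem:U}(2), a semimedial left quasigroup is therefore reductive if and only if some power of some $U_x$ is constant, and then this holds for every $x$.

Choose $n\geq1$ such that $E_x=U_x^n$ satisfies $E_x^2=E_x$ for every $x\in Q$. By Lemma \ref{lem:U}(2), $\ker E_x\subseteq\ker U_y^{n+1}\subseteq\ker E_y^2=\ker E_y$. Thus all $E_x$ have the same kernel $\lambda$. The image $B_x=E_x(Q)$ is a subsystem that contains $x$ and meets each $\lambda$-class exactly once, and $U_x$ permutes $B_x$.

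If $y\in B_x$, then $y=U_x(z)=\delta_{x,z}(x)$ for some $z\in B_x$, and so $B_y=\delta_{x,z}(B_x)=B_x$. Hence the sets $B_x$ are the classes of an equivalence $\rho$. We have
$$x\mathrel\lambda y\iff E_x(y)=x,\qquad x\mathrel\rho y\iff E_x(y)=y.$$
These equations are preserved by all endomorphisms of the displacement system, including $L_a$ and $R_a$. So $\lambda$ and $\rho$ are congruences of $(Q,\cdot)$, and $Q\simeq Q/\lambda\times Q/\rho$.

In $Q/\lambda$ we have $U_x^n=1$, so this factor is a quasigroup. In $Q/\rho$ we have $U_x^n(y)=x$, so this factor is reductive, and its relation $\sim$ is the equality. By Theorem \ref{thm:key}, its displacement group is abelian, so it is medial.

Finally, in any such product we have $E_{(x_1,x_2)}(y_1,y_2)=(y_1,x_2)$. So the kernels of the two projections are $\lambda$ and $\rho$, which proves uniqueness.
\end{proof}

\begin{corollary}
Let $l(n)$ and $r(n)$ count the isomorphism classes of distributive latin quandles and of reductive medial quandles of size $n$, respectively. Then there are $\sum_{d\mid n}l(d)\,r(n/d)$ isomorphism classes of distributive quandles of size $n$.
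\end{corollary}

\section{A note on cancellation}\label{sec:cancel}

A binary algebra is \emph{left cancellative} if all its left translations are injective. Sholander \cite{Sho} embedded medial algebras with two-sided cancellation into quasigroups, and Stronkowski \cite{Str} obtained much more general embedding theorems for entropic algebras. The next result covers the semimedial case with one-sided cancellation.

\begin{theorem}\label{thm:cancel}
A binary algebra embeds into the sum of a Moufang mesh if and only if it is semimedial and left cancellative. If it is also medial, the fibres can be taken to be abelian groups.
\end{theorem}

We use Ore's theorem \cite[Section 1.10]{CP}: a cancellative monoid $M$ in which any two elements have a common left multiple embeds into a group $G=M^{-1}M$, and every homomorphism from $M$ to a group extends to $G$.

\begin{proof}
Necessity is clear. Let $Q$ be semimedial and left cancellative. The free monoid on letters $\ell_x$, $x\in Q$, acts on $Q$ by injective mappings, with $\ell_x$ acting as $L_x$. Let $S$ be its endomorphism $\ell_x\mapsto\ell_{xx}$. The left semimedial law gives $m(y)\cdot m(z)=S(m)(yz)$ for every word $m$.

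Identify two words $m,\tilde m$ if $S^k(m)$ and $S^k(\tilde m)$ act equally for all $k\geq0$. We obtain a left cancellative monoid $M$ that acts on $Q$ and inherits $S$. The mapping $x\mapsto xx$ is an endomorphism of $Q$, since $(xy)(xy)=(xx)(yy)$. Hence the relations $\ell_{xy}\ell_x=\ell_{xx}\ell_y$ hold in $M$, and by induction
\begin{equation}\label{eq:ore}
\ell_{m(y)}\,m=S(m)\,\ell_y\qquad(m\in M,\ y\in Q).
\end{equation}
So every element has a common left multiple with every letter. By induction on length, any two elements have one.

To prove right cancellation, suppose that $m\ell_a=\tilde m\ell_a$ in $M$, and put $b=aa$. Then $m(b)=\tilde m(b)$ and $S(m)\ell_b=S(\tilde m)\ell_b$. Therefore
$$m(b)\cdot m(y)=S(m)(by)=S(\tilde m)(by)=m(b)\cdot\tilde m(y)$$
for all $y$, so $m$ and $\tilde m$ act equally. The same argument applies to $S^k(m)$ and $S^k(\tilde m)$, so $m=\tilde m$.

Let $G$ be the group of fractions of $M$, and extend $S$ to $G$. Declare $(g,y),(\tilde g,\tilde y)\in G\times Q$ equivalent if $(gm^{-1},m(y))=(\tilde g\tilde m^{-1},\tilde m(\tilde y))$ for some $m,\tilde m\in M$. This relation is transitive because common left multiples exist. Let $\hat Q$ be the set of classes, with $G$ acting on the first coordinate from the left. The mapping $y\mapsto[1,y]$ is injective and respects the action of $M$, so we regard $Q$ as a subset of $\hat Q$.

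By \eqref{eq:ore}, the formula $\Lambda(g(y))=S(g)\ell_yg^{-1}$ gives a well-defined mapping $\Lambda:\hat Q\to G$. The operation $\xi\cdot\eta=\Lambda(\xi)(\eta)$ makes $\hat Q$ a left quasigroup that contains $Q$ as a subalgebra and satisfies $g(\xi)\cdot g(\eta)=S(g)(\xi\eta)$. Consequently,
$$\bigl(g(x)g(y)\bigr)\bigl(g(z)g(w)\bigr)=S^2(g)\bigl((xy)(zw)\bigr).$$
Finitely many elements of $G$ have a common denominator, so any finite subset of $\hat Q$ lies in $g(Q)$ for some $g\in G$. Thus $\hat Q$ is semimedial, and it is medial if $Q$ is. It remains to apply Theorem \ref{thm:main} to $\hat Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bon} M. Bonatto, \emph{Medial and semimedial left quasigroups}, arXiv:2004.05370.

\bibitem{Bru} R. H. Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.

\bibitem{CP} A. H. Clifford, G. B. Preston, \emph{The Algebraic Theory of Semigroups}, Vol. I, Amer. Math. Soc., 1961.

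\bibitem{JPSZ} P. Jedli\v cka, A. Pilitowska, D. Stanovsk\'y, A. Zamojska-Dzienio, \emph{The structure of medial quandles}, J. Algebra 443 (2015), 300--334; arXiv:1409.8396.

\bibitem{JK} J. Je\v zek, T. Kepka, \emph{Distributive groupoids and symmetry-by-mediality}, Algebra Universalis 19 (1984), 208--216.

\bibitem{JKNV} K. W. Johnson, M. K. Kinyon, G. P. Nagy, P. Vojt\v echovsk\'y, \emph{Searching for small simple automorphic loops}, LMS J. Comput. Math. 14 (2011), 200--213.

\bibitem{Kea} K. A. Kearnes, \emph{The structure of finite modes}, manuscript.

\bibitem{Kep} T. Kepka, \emph{Structure of weakly abelian quasigroups}, Czechoslovak Math. J. 28 (1978), 181--188.

\bibitem{Kep2} T. Kepka, \emph{A note on WA-quasigroups}, Acta Univ. Carolin. Math. Phys. 19/2 (1978), 61--62.

\bibitem{Pfl} H. Orlik-Pflugfelder, \emph{A special class of Moufang loops}, Proc. Amer. Math. Soc. 26 (1970), 583--586.

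\bibitem{Sho} M. Sholander, \emph{On the existence of the inverse operation in alternation groupoids}, Bull. Amer. Math. Soc. 55 (1949), 746--757.

\bibitem{Sta08} D. Stanovsk\'y, \emph{Distributive groupoids are symmetric-by-medial: an elementary proof}, Comment. Math. Univ. Carolin. 49 (2008), 541--546.

\bibitem{Sta} D. Stanovsk\'y, \emph{A guide to self-distributive quasigroups, or latin quandles}, arXiv:1505.06609.

\bibitem{Str} M. M. Stronkowski, \emph{Cancellation in entropic algebras}, Algebra Universalis 60 (2009), 439--468.

\bibitem{Tra} L. Traldi, \emph{Multivariate Alexander quandles, V. Constructing the medial quandle of a link}, J. Knot Theory Ramifications 31 (2022).

\bibitem{VY} P. Vojt\v echovsk\'y, S. Y. Yang, \emph{Enumeration of racks and quandles up to isomorphism}, arXiv:1911.04991.

\end{thebibliography}

\end{document}
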